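\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbf R}\newcommand{\N}{\mathbf N}
\newcommand{\PP}{\mathbf P}\newcommand{\E}{\mathbf E}\newcommand{\Q}{\mathbf Q}
\newcommand{\X}{\mathcal X}\newcommand{\G}{\mathcal G}\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}\newcommand{\fl}{\varphi}\newcommand{\dd}{\mathrm d}
\newcommand{\Lip}{\operatorname{Lip}_0}
\DeclareMathOperator{\diam}{diam}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\id}{id}

\title{Almost sure support theorem for isotropic Brownian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
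\maketitle

\begin{abstract}
For a planar isotropic Brownian flow with a positive top-Lyapunov exponent, Biskamp proved that the time-scaled trajectories starting in a nontrivial compact connected set converge in probability to the set of $K$-Lipschitz paths starting in $0$. We prove that the convergence is almost sure and extend it in two directions. In the plane we remove the assumption on the exponent: the set either contracts to a point or obeys the support theorem, and contraction has probability zero if the exponent is nonnegative. In every dimension $d\ge2$ we prove the theorem for all compact sets of Hausdorff dimension at least $\lfloor d/2\rfloor$, provided that the Kaplan--Yorke dimension of the flow exceeds $d/2$. This covers all incompressible flows. An example shows that the dimension required of the initial set must grow linearly in $d$.
\end{abstract}

\section{Introduction}

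An isotropic Brownian flow (IBF) moves every point of $\R^d$ as a Brownian motion, with correlations that are invariant under rigid motions. The local theory of these flows, including their Lyapunov exponents, is due to Le Jan \cite{LJ} and to Baxendale and Harris \cite{BH}.

Although each single point is diffusive, a set spreads at linear speed. Cranston, Scheutzow and Steinsaltz obtained linear lower and upper bounds \cite{CSS99,CSS00}. Scheutzow \cite{Sch} gave upper bounds in terms of the box dimension of the set. Scheutzow and Steinsaltz \cite{SS} showed that a connected set either contracts to a point or grows linearly, and that in the second case it contains trajectories following any sufficiently slow Lipschitz path. These bounds do not match. An exact speed was first found by Dolgopyat, Kaloshin and Koralov \cite{DKK}, for periodic incompressible flows in the plane. Van Bargen \cite{vB} did the same for planar IBFs with a positive top-Lyapunov exponent $\mu_1$. In his shape theorem the outer inclusion holds in probability, and almost surely along a subsequence.

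Biskamp \cite{Bis} refined this to a statement about individual trajectories. For $d=2$ and $\mu_1>0$, the time-scaled trajectories starting in a nontrivial compact connected set converge in probability to the set of $K$-Lipschitz paths, where $K$ is van Bargen's speed. He conjectured that this remains true for $\mu_1=0$. We know of no later result on the exact speed for $\mu_1\le0$ or for $d\ge3$.

In this paper we prove almost sure convergence, settle the planar case for all values of $\mu_1$, and prove the support theorem in every dimension under a condition that reduces to $\mu_1>0$ when $d=2$. As in \cite{Bis}, we speak of the \emph{upper bound} (every trajectory is close to a $K$-Lipschitz path) and the \emph{lower bound} (every such path is close to a trajectory).

The proofs in \cite{DKK,vB} rely on the crossing of curves in the plane, and we need a different approach. We define $K$ by large deviations, which makes the upper bound immediate. The multiplicative ergodic theorem, applied along the fastest trajectories, then shows that with high probability there is a family of trajectories of speed $K$ which is large in $d-\kappa$ directions at its start and in $\kappa$ directions at its end, for some $\kappa\le d/2$. We call it a \emph{channel}. An energy estimate shows that any $\kappa$-dimensional set can be led into a channel at a negligible cost in time. It leaves the channel as a $\kappa$-dimensional set, so the procedure can be repeated in any direction.

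Several tools are adapted from earlier work. Time reversal was used for this problem in \cite{vB}, and Frostman measures in \cite{DKK}. Lemma~\ref{lem:cont} is a version of the two-point argument of \cite{SS}. The construction of channels is a finite-time form of Pesin theory, in the spirit of Katok \cite{Kat}. Negative moments of the two-point distance as Lyapunov functions go back to Baxendale and Stroock \cite{BS}. Lemma~\ref{lem:junction} uses the second moment method of intersection theorems for fractals \cite[Chapter 13]{Mat}.

Section~\ref{sec:pre} fixes notation and Section~\ref{sec:main} states the results. In Section~\ref{sec:speed} we define $K$ and construct channels. Section~\ref{sec:proof} contains the upper bound, the lower bound and the proof of the support theorems. The example is treated in Section~\ref{sec:ex}. Two technical lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:pre}

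\subsection{Isotropic Brownian flows}

We work under the conventions of \cite{Bis}. Let $d\ge2$, and let $b\colon\R^d\to\R^{d\times d}$ be a $C^\infty$ covariance tensor with $b(0)=\id$, with $b(x)\to0$ as $|x|\to\infty$, and with $b(x)=O^Tb(Ox)O$ for all orthogonal $O$. Let $M$ be the centered Gaussian field with $\E[M(t,x)M(u,y)^T]=(t\wedge u)b(x-y)$. The IBF is the flow of diffeomorphisms solving
\[
\fl_{u,t}(x)=x+\int_u^tM(\dd r,\fl_{u,r}(x)),
\]
and we write $\fl_t=\fl_{0,t}$. The following facts can be found in \cite{BH,LJ,Kun}.

The increments of $\fl$ are independent and stationary, and the strong Markov property holds. The law of $\fl$ is invariant under conjugation by rigid motions. Each $t\mapsto\fl_t(x)$ is a standard Brownian motion. The \emph{time reversal} property gives
\begin{equation}\label{eq:rev}
\fl_t^{-1}\overset{\text{law}}{=}\fl_t .
\end{equation}
The matrix $b(x)$ has the eigenvalue $B_L(|x|)$ in the direction of $x$ and $B_N(|x|)$ on its orthogonal complement. Both are smaller than $1$ for $x\ne0$, and $B_{L/N}(r)=1-\frac12\beta_{L/N}r^2+O(r^4)$ with $\beta_L,\beta_N>0$. One has $\frac{d-1}{d+1}\le\beta_L/\beta_N\le3$, and the left endpoint corresponds to incompressible flows.

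The $i$th singular value of $D\fl_t(x)$ is almost surely $e^{\mu_it+o(t)}$, where
\[
\mu_i=\tfrac12\bigl((d-i)\beta_N-i\beta_L\bigr).
\]
For a unit vector $v$,
\begin{equation}\label{eq:der}
|D\fl_t(x)v|=\exp(\mu_1t+\sqrt{\beta_L}\,W_t)
\end{equation}
with a Brownian motion $W$. It is independent of the trajectory of $x$, since $Db(0)=0$ makes their covariation vanish. Let $\Sigma\colon[0,d]\to\R$ be the piecewise linear function with $\Sigma(i)=\mu_1+\dots+\mu_i$ and $\Sigma(0)=0$. The \emph{Kaplan--Yorke dimension} is the largest $\alpha$ with $\Sigma(\alpha)\ge0$.

The difference $Z_t=\fl_t(x)-\fl_t(x')$ is a diffusion on $\R^d\setminus\{0\}$ with generator $\sum_{i,j}(\delta_{ij}-b_{ij})\partial_i\partial_j$. The derivative of the scale function of $|Z|$ is of order $r^{-(d-1)\beta_N/\beta_L}$ at $0$. Hence $\PP(Z_t\to0)=0$ if $\mu_1\ge0$. Further estimates on $Z$ are collected in Lemma~\ref{lem:two}.

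\subsection{Time-scaled trajectories}

For compact $\X\subseteq\R^d$ put
\[
F_T(\X):=\{[0,1]\ni t\mapsto T^{-1}\fl_{tT}(x):x\in\X\}.
\]
Let $\Lip(K)$ be the set of $K$-Lipschitz maps $f\colon[0,1]\to\R^d$ with $f(0)=0$. Both sets are compact for the supremum norm, and $d_H$ denotes the corresponding Hausdorff distance.

We write $B_r(x)$ for the closed ball, $B_r=B_r(0)$, and $U^\delta$ for the closed $\delta$-neighborhood of $U$. The constants $c,C>0$ may change from line to line. Random points, sets and measures are always chosen measurably.

\subsection{Content and energy}

Let $\HH^\alpha_\infty$ be Hausdorff content, and let $I_\alpha(\nu)=\iint|x-x'|^{-\alpha}\nu(\dd x)\nu(\dd x')$. We call a probability measure \emph{localized} if its support has diameter at most $1$. We use two facts from \cite[Chapter 8]{Mat}:
\begin{itemize}
\item a compact set $U$ carries a probability measure with $\nu(B_r(x))\le Cr^\alpha/\HH_\infty^\alpha(U)$ for all $x,r$ (Frostman's lemma);
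\item $\HH^\alpha_\infty(\supp\nu)\ge c/I_\alpha(\nu)$.
\end{itemize}
Suppose that $\diam\supp\nu\le\frac12$ and $\nu(B_r(x))\le Ar^\alpha$ for all $x,r$. For $\delta\le\frac14$, the convolution $\nu^\delta$ of $\nu$ with the uniform law on $B_\delta$ is localized, and
\begin{equation}\label{eq:smooth}
\nu^\delta(B_r(x))\le CA\min\{r^\alpha,\delta^{\alpha-d}r^d\},\qquad
I_\beta(\nu^\delta)\le CA\,\delta^{\alpha-\beta}\log\tfrac1\delta\quad(\alpha\le\beta\le d-1).
\end{equation}
The second bound follows from the first by summing over dyadic $r$.

A \emph{continuum} is a compact connected set. It is \emph{nontrivial} if it has more than one point. A continuum $U$ satisfies $\HH^1_\infty(U)\ge\diam U$. If $y\in U$ and $\diam U\ge2r$, then the component of $y$ in $U\cap B_r(y)$ is a continuum of diameter at least $r$.

\section{Main theorems}\label{sec:main}

In Section~\ref{sec:speed} we attach a deterministic constant $K\in(0,\infty)$ to every IBF. The following theorems refer to this constant.

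\begin{theorem}\label{thm:main}
Let $\fl$ be an IBF on $\R^d$, $d\ge2$, whose Kaplan--Yorke dimension exceeds $d/2$, that is,
\begin{equation}\label{eq:KY}
\Sigma(d/2)>0 .
\end{equation}
Then for every compact set $\X\subseteq\R^d$ of Hausdorff dimension at least $\lfloor d/2\rfloor$,
\begin{equation}\label{eq:concl}
\lim_{T\to\infty}d_H\bigl(F_T(\X),\Lip(K)\bigr)=0
\end{equation}
almost surely. Moreover, for every $\eps>0$ there is $c>0$ such that, for $T$ large,
\[
\PP\bigl(d_H(F_T(\X),\Lip(K))>\eps\bigr)\le\exp(-cT^{1/3}).
\]
\end{theorem}

Condition \eqref{eq:KY} reads $(3d-2)\beta_N>(d+2)\beta_L$ for even $d$, and $(3d+1)(d-1)\beta_N>(d+1)^2\beta_L$ for odd $d$. It holds for every incompressible flow. It also holds whenever $\beta_L/\beta_N\le3-\frac8{d+1}$.

For $d\le3$ the theorem applies to every nontrivial continuum. For $d=2$, condition \eqref{eq:KY} is $\mu_1>0$, so the theorem contains \cite[Theorem 3.1]{Bis}, and $K$ is the constant found there. In the plane we can dispense with the condition.

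\begin{theorem}\label{thm:plane}
Let $\fl$ be any planar IBF and $\X$ a nontrivial continuum. Almost surely, either \eqref{eq:concl} holds, or $\diam\fl_t(\X)\to0$ and $d_H(F_T(\X),\{0\})\to0$. The first alternative has positive probability. It has probability one if $\mu_1\ge0$.
\end{theorem}

For $\mu_1<0$ small sets do contract with positive probability \cite{SS}, so the second alternative cannot be omitted. Whenever \eqref{eq:concl} holds, $T^{-1}\fl_T(\X)$ converges to the ball $B_K$ in the Hausdorff distance, and $T^{-1}\diam\fl_T(\X)\to2K$.

The last theorem shows that the threshold $\lfloor d/2\rfloor$ has the correct order. In particular, connectedness is not enough in high dimension.

\begin{theorem}\label{thm:ex}
Let $d\ge3$, and consider the incompressible IBF with
\[
b_{ij}(x)=\frac{x_ix_j+(d-1-|x|^2)\delta_{ij}}{d-1}\,e^{-|x|^2/2}.
\]
Then $K\ge(d-2)/\sqrt8$. On the other hand, for $\X=[0,1]^m\times\{0\}^{d-m}$ with $m\ge1$, almost surely
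\[
\limsup_{n\to\infty}\frac1n\sup_{x\in\X}|\fl_n(x)|\le\sqrt{m(d+m)} .
\]
Thus \eqref{eq:concl} fails almost surely for a segment if $d\ge13$, and for all $m\le d/10$ if $d\ge33$.
\end{theorem}

\begin{remark}
For $d\ge3$ we do not know whether \eqref{eq:KY} can be removed, even when $\X$ is a ball that does not contract. The condition enters only through Lemma~\ref{lem:steer}. Section~\ref{sec:speed} and the upper bound hold for every IBF.
\end{remark}

\section{Maximal speed}\label{sec:speed}

To control the flow near a point, put
\begin{align*}
\xi_j(x):=\sup_{y\in B_1(x)}\Bigl[&\sup_{0\le t\le1}|\fl_{j,j+t}(y)-y|\\
&+\log\bigl(1+\|D\fl_{j,j+1}(y)\|+\|D\fl_{j,j+1}(y)^{-1}\|+\|D^2\fl_{j,j+1}(y)\|\bigr)\Bigr].
\end{align*}
By Lemma~\ref{lem:cover} there is a constant $C_0$ such that, for $n\in\N$ and $u\ge0$,
\begin{equation}\label{eq:xi}
\PP\Bigl(\sup_{x\in[0,1]^d}\sum_{j<n}\xi_j(\fl_j(x))>C_0n+u\Bigr)\le e^{-n-u}.
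\end{equation}
Let $H_n:=\sup\{|\fl_t(x)-x|:x\in[0,1]^d,\ t\le n\}$ and define
\[
K:=\inf\Bigl\{v>0:\limsup_{n\to\infty}\frac1n\log\PP(H_n>vn)<0\Bigr\}.
\]
Then $K\le C_0$ by \eqref{eq:xi}. A union bound over unit cubes shows that for all $\eps,R>0$ there is $c>0$ such that, for $n$ large,
\begin{equation}\label{eq:limit}
\PP\Bigl(\sup_{x\in B_{Rn}}\sup_{t\le n}|\fl_t(x)-x|>(K+\eps)n\Bigr)\le e^{-cn}.
\end{equation}

The next lemma implies $K>0$, since part (a) gives linear growth with positive probability.

\begin{lemma}\label{lem:cont}
There are $c_1,c,C>0$ such that the following holds for every continuum $U$ of diameter $w\ge2$.
\begin{enumerate}
\item[(a)] The event $\mathcal S(U):=\{\diam\fl_j(U)\ge1+c_1j\text{ for all }j\in\N\}$ has probability at least $1-e^{-c_1w}$.
\item[(b)] For all $z\in\R^d$ and $n\in\N$,
$\E[e^{c_1\dist(z,\fl_n(U))};\mathcal S(U)]\le C+e^{-cn+\dist(z,U)}$.
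\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a continuum with $\diam V\ge1$, let $x\in V$, and let $e$ be a unit vector. Choose $x'\in V$ with $|x-x'|=\frac12$. By Lemma~\ref{lem:two}(b),
\begin{equation}\label{eq:gain}
\E\max_{y\in\{x,x'\}}\langle e,\fl_1(y)-x\rangle=\E\langle e,\fl_1(x')-\fl_1(x)\rangle^+\ge c .
\end{equation}

(a) Let $w_j$ be the width of $\fl_j(U)$ in a direction $e$ for which $w_0=w$. As long as $w_j\ge1$, apply \eqref{eq:gain} at a point maximizing $\langle e,\cdot\rangle$, and follow a minimizing point as well. This bounds $w_{j+1}-w_j$ from below by a variable with conditional mean at least $c$ and uniformly Gaussian tails. Hence, for small $\lambda$, the process $\exp(-\lambda(w_j-cj/2))$ is a supermartingale up to the first time at which $w_j<w/2+cj/2$. That time is therefore finite with probability at most $e^{-\lambda w/2}$.

(b) Let $x\in V$ be nearest to $z$, let $D=|z-x|$ and $e=(z-x)/D$. We have $|x+u-z|\le D-\langle e,u\rangle+|u|^2/(2D)$. So the variable $\min_{y\in\{x,x'\}}|\fl_1(y)-z|-D$ has mean at most $-c+C/D$, and it has uniformly Gaussian tails. For small $\lambda$ it follows that, for all $D\geq 0$,
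\[
\E e^{\lambda\dist(z,\fl_1(V))}\le e^{-\lambda c/4}e^{\lambda D}+C .
\]
Iterate this as long as the diameter is at least $1$, and take $c_1$ small.
\end{proof}

For $0\le\kappa\le d$, let $\mathcal C(\kappa,\tau,\Lambda,v)$ be the event that there are linear maps $\pi\colon\R^d\to\R^{d-\kappa}$ and $\pi'\colon\R^d\to\R^\kappa$ of norm at most $1$ such that
\[
\bigl\{(\pi x,\pi'\fl_\tau(x)):x\in B_\Lambda,\ \fl_\tau(x)\in B_\Lambda(v)\bigr\}
\]
contains a product of two balls of radius $e^{-\Lambda}$. On this event we say that there is a \emph{channel} from $0$ to $v$. The event increases with $\Lambda$, and its probability depends on $v$ only through $|v|$.

\begin{proposition}\label{prop:channel}
For every IBF there is an integer $\kappa$ with $1\le\kappa\le d/2$ such that, for every $\eps>0$ and every unit vector $e$,
\[
\lim_{\tau\to\infty,\ \tau\in\N}\PP\bigl(\mathcal C(\kappa,\tau,\eps\tau,K\tau e)\bigr)=1 .
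\]
\end{proposition}

\begin{proof}
Along the trajectory $x_j=\fl_j(x)$ we record the data
\[
\omega_j(x)=(\Delta_j,A_j,\xi_j):=\bigl(x_{j+1}-x_j,\ D\fl_{j,j+1}(x_j),\ \xi_j(x_j)\bigr).
\]
Note that $|\Delta_j|\le\xi_j$ and $\log\|A_j^{\pm1}\|\le\xi_j$.

\emph{Step 1: a stationary sequence.} By the definition of $K$, along some sequence $n\to\infty$ there are $\eps_n\to0$ such that $E_n=\{H_n>(K-\eps_n)n\}$ has probability $e^{-o(n)}$. Let $\PP_n=\PP(\cdot\,|E_n)$, and let $x\in[0,1]^d$ be a point at which $H_n$ is attained.

Apply Lemma~\ref{lem:cover}(b) with $m=1$ and $Y=\exp(p\xi^*1_{\xi^*>a})$. Given $p$, we have $\E[N_1Y]\le\E N_1+1$ for $a$ large. Jensen's inequality under $\PP_n$ then gives
\[
\limsup_n\ \E_n\Bigl[\frac1n\sum_{j<n}\xi_j1_{\xi_j>a}\Bigr]\le\frac{\log(\E N_1+1)}p .
\]
Let $J$ be uniform on $\{0,\dots,n-1\}$, and replace $\omega_j$ by $(0,\id,0)$ for $j\ge n$. Since $p$ is arbitrary, the variables $\xi_J$ are uniformly integrable, and $\E_n\max_{j<n}\xi_j=o(n)$. Along a subsequence, the law of $(\omega_{J+j})_{j\ge0}$ under $\PP_n$ converges weakly to a stationary law $\Q$ with $\E_\Q\xi_0<\infty$.

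\emph{Step 2: what is likely under $\Q$ occurs in the flow.} We claim that for $q>0$ there is $c(q)>0$ with the following property. If $m\in\N$ and $\mathcal O$ is an open set of sequences of length $m$ with $\Q(\mathcal O)\ge q$, then
\[
E:=\{(\omega_j(x))_{j<m}\in\mathcal O\text{ for some }x\in[0,m]^d\}
\quad\text{satisfies}\quad\PP(E)\ge c(q).
\]

Indeed, by weak convergence, the $\PP_n$-expected number of $j\le n-m$ with $(\omega_j,\dots,\omega_{j+m-1})\in\mathcal O$ is at least $(q-o(1))n$. So there is a residue $r$ modulo $m$ such that, with $\PP_n$-probability at least $q/3$, at least $qn/(2m)$ such $j$ are congruent to $r$. Under $\PP$ this event has probability at least $e^{-o(n)}$.

Now apply Lemma~\ref{lem:cover}(b) with $Y=e^{p1_E}$, starting at time $r$ from each $m$-cube that meets $\fl_r([0,1]^d)$. By Lemma~\ref{lem:cover}(c) and the Cauchy--Schwarz inequality, the same event has probability at most
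\[
C_m\Bigl(e^{-pq/2}\,C\bigl(1+e^p\PP(E)^{1/2}\bigr)\Bigr)^{n/m},
\]
where $C$ does not depend on $m$. Choose $p$ with $2Ce^{-pq/2}<1$. If $\PP(E)\le e^{-2p}$, the bound decays exponentially in $n$, a contradiction. So $c(q)=e^{-2p}$ works.

\emph{Step 3: ergodic theorems.} Under $\Q$, the averages $j^{-1}\sum_{i<j}\Delta_i$ converge to a random vector $V$, almost surely and in $L^1$. Step 2 and \eqref{eq:limit} give $|V|\le K$ almost surely. Conversely, cutting the trajectory into blocks of length $m$ and averaging over the $m$ ways to do so gives
\[
H_n\le\frac1m\sum_{i\le n-m}|x_{i+m}-x_i|+(2m+1)\max_{j<n}\xi_j .
\]
By Step 1, $K\le m^{-1}\E_\Q|\sum_{i<m}\Delta_i|$ for every $m$. Hence $|V|=K$ almost surely.

We use Oseledets' theorem in the following form \cite{Kai,KM}. For a stationary sequence of invertible matrices with $\E\log^+\|A_0^{\pm1}\|<\infty$, there is almost surely a positive definite matrix $\Gamma$ such that
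\[
G_j:=A_{j-1}\cdots A_0\Gamma^{-j}\quad\text{satisfies}\quad\log\|G_j^{\pm1}\|=o(j).
\]
Also $\xi_j=o(j)$ almost surely. Fix $\kappa\in\{0,\dots,d\}$ such that, with $\Q$-probability at least $1/(d+1)$, the matrix $\Gamma$ has exactly $\kappa$ eigenvalues larger than $1$.

\emph{Step 4: many consecutive channels.} Fix $\eps\in(0,1)$ and $k\in\N$, and put $m=k\tau$ and $\Theta=e^{\eps\tau/6}$. Let $\mathcal O$ be the open set of sequences of length $m$ for which there are a unit vector $e'$ and a positive definite $\Gamma$, with exactly $\kappa$ eigenvalues larger than $1$, such that
\[
\Bigl|\sum_{i<j}\Delta_i-jKe'\Bigr|<\frac{\eps\tau}4,\quad\|G_j^{\pm1}\|<\Theta\quad(j\le m),\qquad e^{\xi_j}<\Theta\quad(j<m).
\]
By Step 3, $\Q(\mathcal O)\ge1/(d+2)$ for $\tau$ large. Apply Step 2. Then cover $[0,m]^d$ by balls of radius $\eps\tau/4$, and the unit sphere by caps of radius $\eps/(4Kk)$. By invariance under rigid motions, with probability at least $c(\eps/k)^{2d}$ there is a point $x$ with data in $\mathcal O$ and
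\[
|x_j-jKe|\le\tfrac34\eps\tau\qquad(j\le m).
\]
Here $c$ does not depend on $k$ or $\tau$.

We show that this forces a channel from $iK\tau e$ to $(i+1)K\tau e$ during $[i\tau,(i+1)\tau]$, for each $i<k$. We write the argument for $i=0$; for the other $i$ only the indices shift.

Use the coordinates $y\mapsto x_j+G_jy$ at time $j$. Since $G_{j+1}^{-1}A_jG_j=\Gamma$, the map $\fl_{j,j+1}$ becomes $y\mapsto\Gamma y+R_j(y)$, where $|R_j(y)|\le\Theta^4|y|^2$ for $|y|\le\Theta^{-1}$. Let $P$ be the orthogonal projection onto the eigenspaces of $\Gamma$ with eigenvalue larger than $1$. Put $P'=\id-P$ and $\rho=(2\tau\Theta^4)^{-1}$. For $a\in P'\R^d$ and $a'\in P\R^d$ of norm at most $\rho/4$, consider the equations
\[
y_j=\Gamma^ja+\Gamma^{j-\tau}a'+\sum_{l<j}\Gamma^{j-1-l}P'R_l(y_l)-\sum_{j\le l<\tau}\Gamma^{j-1-l}PR_l(y_l),\qquad0\le j\le\tau .
\]
Each power of $\Gamma$ here has norm at most $1$ on the subspace on which it acts. If all $|y_l|\le\rho$, the right-hand side has norm at most $\rho/2+\tau\Theta^4\rho^2=\rho$. Brouwer's theorem gives a solution.

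This solution satisfies $y_{j+1}=\Gamma y_j+R_j(y_j)$, $P'y_0=a$ and $Py_\tau=a'$. It is therefore a trajectory of the flow within distance $1$ of $(x_j)$. Take $\pi=\Theta^{-1}P'G_0^{-1}$ and $\pi'=\Theta^{-1}PG_\tau^{-1}$. Since $\rho/(4\Theta)\ge e^{-\eps\tau}$ for $\tau$ large, we have a channel.

The $k$ channel events are independent, and each has probability $p_\tau=\PP(\mathcal C(\kappa,\tau,\eps\tau,K\tau e))$. Hence $\liminf_\tau p_\tau\ge(c(\eps/k)^{2d})^{1/k}$. Letting $k\to\infty$ gives $p_\tau\to1$.

\emph{Step 5: the value of $\kappa$.} By \eqref{eq:rev}, $p_\tau$ does not change when $\kappa$ is replaced by $d-\kappa$. So we may assume $\kappa\le d/2$. If $\kappa=0$, then on the channel event the set $\{x\in B_{\eps\tau}:\fl_\tau(x)\in B_{\eps\tau}(K\tau e)\}$ has volume at least $ce^{-d\eps\tau}$. Its expected volume is at most $\exp(-(K-2\eps)^2\tau/2+o(\tau))$. For small $\eps$ this contradicts $p_\tau\to1$.
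\end{proof}

From now on $\kappa$ is this integer. In the plane $\kappa=1$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:plane}}\label{sec:proof}

In Sections~\ref{sec:upper} and \ref{sec:lower} the time $T$ is an integer. Real times and small planar sets are treated in Section~\ref{sec:end}.

\subsection{Upper bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For every IBF, every compact $\X$ and every $\eps>0$ there is $c>0$ such that, for $T$ large,
\[
\PP\Bigl(\sup_{g\in F_T(\X)}\dist(g,\Lip(K))>\eps\Bigr)\le e^{-cT}.
\]
\end{theorem}

\begin{proof}
Let $\eps<1$ and $n=\lceil\eps T\rceil$. Apply \eqref{eq:limit}, with $R=R(\eps)$ large, to each of the intervals $[jn,(j+1)n]$ with $jn\le T$. Outside an event of probability $e^{-cT}$, no trajectory starting in $\X$ moves by more than $(K+\eps)n$ during any of these intervals. Interpolate linearly the values $\frac K{K+\eps}T^{-1}(\fl_{jn}(x)-x)$ at the times $jn/T$. The resulting function lies in $\Lip(K)$ and is within $C\eps$ of the time-scaled trajectory of $x$. The constant $C$ does not depend on $\eps$.
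\end{proof}

\subsection{Lower bound}\label{sec:lower}

We treat two cases in parallel.
\begin{itemize}
\item[(I)] Condition \eqref{eq:KY} holds, and $\X$ is compact with Hausdorff dimension at least $\lfloor d/2\rfloor$. We put $\mathcal S=\Omega$.
\item[(II)] $d=2$, and $\X$ is a continuum of diameter at least $2$. We put $\mathcal S=\mathcal S(\X)$, the event of Lemma~\ref{lem:cont}.
\end{itemize}

\begin{theorem}\label{thm:lower}
In both cases, for every $\eps>0$ there is $c>0$ such that, for $T$ large,
\[
\PP\Bigl(\sup_{f\in\Lip(K)}\dist(f,F_T(\X))>\eps;\ \mathcal S\Bigr)\le\exp(-cT^{1/3}).
\]
\end{theorem}

The proof has four ingredients. Lemma~\ref{lem:steer} moves a measure to a prescribed place and reduces its energy. Lemma~\ref{lem:junction} shows that measures of bounded energy meet, provided they get many chances. Together they show that sets of complementary dimension meet quickly (Lemma~\ref{lem:glue}). This allows a set to enter a channel, and so to advance at nearly the speed $K$ in any direction (Lemma~\ref{lem:cycle}).

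In case (I), fix a noninteger $\sigma\in(d/2,d)$ with $\Sigma(\sigma)>0$, and put $\alpha_0=\min\{1,d-\sigma\}$. We consider the kernels
\begin{equation}\label{eq:kernel}
k(r)=\min\{r^{-\alpha},Ar^{-\kappa}\},\qquad\alpha\in[\alpha_0,\sigma],\quad A\in[1,\infty],
\end{equation}
and the energies $I_k(\nu)=\iint k(|x-x'|)\nu(\dd x)\nu(\dd x')$. For $r\le1$ we have $k(r)\ge r^{-\alpha_0}\ge1$. We write $\dist(z,\nu)$ for the distance from $z$ to $\supp\nu$.

\begin{lemma}\label{lem:steer}
Assume \eqref{eq:KY}. There are $\ell\in\N$, $\theta\in(0,1)$ and $c,C>0$ with the following property. For every kernel \eqref{eq:kernel}, every $z\in\R^d$ and every localized $\nu_0$ with $I_k(\nu_0)<\infty$, there are random localized measures $\nu_n$ with $\supp\nu_n\subseteq\fl_{n\ell}(\supp\nu_0)$ and
\begin{align}
\E\bigl[e^{c\dist(z,\nu_n)}+I_k(\nu_n)^\theta\bigr]&\le C+Ce^{-cn+\dist(z,\nu_0)}I_k(\nu_0),\label{eq:steer1}\\
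\E\, I_{d-\kappa}(\nu_n)^\theta&\le e^{Cn}I_{d-\kappa}(\nu_0)^\theta.\label{eq:steer2}
\end{align}
The measure $\nu_n$ depends only on $\fl$ up to time $n\ell$ and on independent auxiliary randomness.
\end{lemma}

\begin{proof}
\emph{Step 1: two points.} If a matrix $D$ has singular values $a_1\ge\dots\ge a_d>0$, then the average of $|Dv|^{-\sigma}$ over unit vectors $v$ is at most
\[
C\bigl(a_1\cdots a_{\lfloor\sigma\rfloor}\,a_{\lfloor\sigma\rfloor+1}^{\sigma-\lfloor\sigma\rfloor}\bigr)^{-1};
\]
see Falconer \cite[Lemma 2.2]{Fal}. Let $G_x$ be the event that this average is at most $e^{-\Sigma(\sigma)\ell/2}$ for $D=D\fl_\ell(x)$, that $\|D\fl_\ell(x)^{-1}\|\le R_\ell$, and that $\|D^2\fl_\ell\|\le R_\ell$ on $B_1(x)$. We choose $R_\ell\ge1$ so large that $\PP(G_x)\to1$ as $\ell\to\infty$.

Let $r=|x-x'|$ and $Z_\ell=\fl_\ell(x)-\fl_\ell(x')$. If $r\le R_\ell^{-2}$, then $|Z_\ell|\ge\frac12|D\fl_\ell(x)(x-x')|$ on $G_x$. The event $G_x$ is invariant under rotations about $x$. So isotropy and Jensen's inequality give
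\[
\E[|Z_\ell|^{-\alpha};G_x]\le2^\sigma e^{-\gamma\ell}r^{-\alpha}\qquad\text{for all }\alpha\in[\alpha_0,\sigma],
\]
with $\gamma=\Sigma(\sigma)\alpha_0/(2\sigma)$. This range of $\alpha$ includes $\kappa$. Using Lemma~\ref{lem:two}(a) for larger $r$, we get for all $r\le1$, uniformly in $k$,
\begin{equation}\label{eq:pair}
\E[k(|Z_\ell|);G_x]\le2^\sigma e^{-\gamma\ell}k(r)+C_\ell,\qquad\E\, k(|Z_\ell|)\le e^{C\ell}k(r).
\end{equation}

\emph{Step 2: the rule for one step.} For $0<\lambda\le\ell^{-2}$ put
\[
h(x)=\sum_{j=1}^d\cosh\bigl(\lambda(x_j-z_j)\bigr),\qquad W(\nu)=\int h\,\dd\nu .
\]
Then $h(y)\le e^{\lambda|x-y|}h(x)$. Let $\nu$ be localized, fix $x_0\in\supp\nu$, and write $W=W(\nu)$ and $I=I_k(\nu)$.

Partition $\R^d$ into cubes of diameter $1$. Give each point $x$ the label $i(x)$ consisting of the cube that contains $\fl_\ell(x)$ and the value of $1_{G_x}$. Let $m_i$ be the $\nu$-mass of the label $i$. Let $\nu^i$ be the image under $\fl_\ell$ of $\nu$ conditioned on this label, and put $W_i=W(\nu^i)$.

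Draw two labels independently according to $(m_i)$ and keep one with the smaller $W_i$. Let $\nu'$ be the corresponding measure $\nu^i$. The label $i$ is kept with probability at most $2m_i$. The measures $\nu_n$ are obtained by iterating $\nu\mapsto\nu'$.

\emph{Step 3: energy.} Let $D_i$ be the distance from $x_0$ to the cube of the label $i$, and let $J_i=m_i^2I_k(\nu^i)$. Then
\[
\E[W(\nu')I_k(\nu')^\theta]\le2W\,\E\sum_ie^{\lambda(D_i+2)}m_i^{1-2\theta}J_i^\theta .
\]
We sum separately over the labels with $1_{G_x}=1$ and over those with $1_{G_x}=0$. Put $\theta'=\theta/(1-\theta)$. By H\"older's and Jensen's inequalities, each of the two sums has expectation at most
\begin{equation}\label{eq:holder}
\Bigl(\E\sum_iJ_i\Bigr)^\theta\Bigl(\sum_ie^{\lambda(D_i+2)/(1-\theta)}(\E m_i)^{1-\theta'}\Bigr)^{1-\theta}.
\end{equation}

Take $\theta=a_0/\ell$, where $2e^{-\gamma a_0}<\frac14$, and let $\ell\to\infty$. In the second factor, the cubes with $D_i>\ell$ contribute $o(1)$, because the one-point motion is Brownian. The remaining $O(\ell^d)$ cubes contribute at most $(1+o(1))(C\ell^d)^{\theta'}p^{1-\theta'}$, where $p=\PP(G_x)$ for the first sum and $p=\PP(G_x^c)$ for the second. So the second factor is at most $1+o(1)$ for the first sum and is $o(1)$ for the second, uniformly in $\nu$, $z$ and $\lambda$.

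By \eqref{eq:pair}, the first factor is at most $(1+o(1))e^{-\gamma a_0}I^\theta+C_\ell^\theta$ for the first sum, and at most $e^{Ca_0}I^\theta$ for the second. We may therefore fix $\ell$, and with it $\theta$, such that
\begin{equation}\label{eq:drift1}
\E[W(\nu')I_k(\nu')^\theta]\le W\bigl(\tfrac14I^\theta+C_1\bigr),\qquad C_1\ge1 .
\end{equation}
The same computation without the weight $W$, using only Lemma~\ref{lem:two}(a), gives $\E I_{d-\kappa}(\nu')^\theta\le CI_{d-\kappa}(\nu)^\theta$. This proves \eqref{eq:steer2}.

\emph{Step 4: position.} Since $\E h(\fl_\ell(x))=e^{\lambda^2\ell/2}h(x)$, the selection rule gives
\[
\E W(\nu')=e^{\lambda^2\ell/2}W-\frac12\iint\E|W_{i(x)}-W_{i(x')}|\,\nu(\dd x)\nu(\dd x').
\]
In particular $\E W(\nu')\le(1+C\lambda^2)W$.

Define $I_*$ by $I_*^\theta=4C_1$, and suppose that $I\le I_*$ and $W\ge10d$. Then $|\nabla h(x_0)|\ge c\lambda W$. Let $e$ be the direction of $\nabla h(x_0)$. Expanding $h$ to second order at $x_0$, and using that the cubes have diameter $1$, we get
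\[
\E|W_{i(x)}-W_{i(x')}|\ge|\nabla h(x_0)|\,\E\bigl(|\langle e,Z_\ell\rangle|-2\bigr)^+-C\lambda^2W .
\]
The pairs with $|x-x'|\ge(2I_*)^{-1/\alpha_0}$ have $\nu\otimes\nu$-measure at least $\frac12$. For these pairs the last expectation is bounded below by Lemma~\ref{lem:two}(b). Thus
\begin{equation}\label{eq:drift2}
\E W(\nu')\le(1-c\lambda+C\lambda^2)W\qquad\text{if }I\le I_*\text{ and }W\ge10d,
\end{equation}
with $c,C$ independent of $\lambda$.

\emph{Step 5: a Lyapunov function.} Put $a=\lambda^{3/2}$ and $V(\nu)=W(1+aI^\theta)$, with $\lambda$ small. There are three cases.
\begin{itemize}
\item If $I>I_*$, then \eqref{eq:drift1} gives $V(\nu)-\E V(\nu')\ge W(aI^\theta/2-C\lambda^2)\ge aV(\nu)/8$.
\item If $I\le I_*$ and $W\ge10d$, then \eqref{eq:drift1} and \eqref{eq:drift2} give
\[
\E V(\nu')\le W(1-c\lambda+C\lambda^2+2aC_1)\le(1-a/8)V(\nu).
\]
\item Otherwise $\E V(\nu')\le C$.
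\end{itemize}
So $\E V(\nu')\le(1-a/8)V(\nu)+C$ in all cases. Iterating, and using $\frac12e^{\lambda|x-z|/\sqrt d}\le h(x)\le de^{\lambda|x-z|}$, we obtain \eqref{eq:steer1}.
\end{proof}

Let $\zeta$ be uniform on $B_1$ and independent of everything else. For localized $\nu,\tilde\nu$ put
\[
\mathcal E(\nu,\tilde\nu):=\int\bigl(|x-x'|\vee|y-y'|\bigr)^{-d}\,\nu(\dd x)\nu(\dd x')\tilde\nu(\dd y)\tilde\nu(\dd y').
\]

\begin{lemma}\label{lem:junction}
Let $z_1,\dots,z_N$ have mutual distances at least $R$. Let $\nu_i,\tilde\nu_i$ be localized measures supported in $B_M(z_i)$, with $\mathcal E(\nu_i,\tilde\nu_i)\le E$. Then
\[
\PP\bigl(\fl_1(\supp\nu_i)\cap(\supp\tilde\nu_i+\zeta)=\varnothing\text{ for all }i\bigr)\le C_M\frac EN+\eta_M(R),
\]
where $C_M$ and the function $\eta_M$ depend only on $M$ and the flow, and $\eta_M(R)\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $\rho_i$ be the image of $\nu_i\otimes\tilde\nu_i$ under $(x,y)\mapsto\fl_1(x)-y$. We must bound the probability that $\zeta$ lies outside the compact set $\bigcup_i\supp\rho_i$.

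The measure $\bar\rho_i=\E\rho_i$ is a mixture of standard Gaussian laws with centers in $B_{2M}$. So its density is at least $c_M>0$ on $B_2$. Let $u$ be the uniform density on $B_\eps$, with $\eps<1$. Put $\tilde u=u*u$ and $F=\sum_i(\rho_i-\bar\rho_i)*u$. With $W$ a Brownian motion in $\R^d$,
\[
\E\|F\|_2^2=\sum_{i,j}\int\Bigl(\E\,\tilde u(Z_1-w)-\E\,\tilde u(z+W_2-w)\Bigr)\,\nu_i(\dd x)\nu_j(\dd x')\tilde\nu_i(\dd y)\tilde\nu_j(\dd y'),
\]
where $z=Z_0=x-x'$ and $w=y-y'$.

For $i\ne j$ we have $|z|,|w|\ge R-2M$. By Lemma~\ref{lem:two}(c), the integrand tends to $0$ uniformly as $R\to\infty$.

For $i=j$ we have $|z|,|w|\le1$, and we claim that $\E\,\tilde u(Z_1-w)\le C(|z|\vee|w|)^{-d}$. The bound $C|z|^{-d}$ follows from Lemma~\ref{lem:two}(c). So does the bound $C|w|^{-d}$ if $4\eps\le|w|$. If $4\eps>|w|$, use $\tilde u\le C\eps^{-d}$.

Thus $\E\|F\|_2^2\le CNE+o(1)N^2$, uniformly in $\eps$. At every point of $B_1$ whose distance from $\bigcup_i\supp\rho_i$ exceeds $\eps$, we have $|F|\ge c_MN$. Apply Chebyshev's inequality and let $\eps\to0$.
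\end{proof}

It is convenient to allow tiny jumps at integer times; they will be removed at the end. For $\delta\in(0,\frac14]$ put
\[
\Phi_{j,j+1}(U):=\bigl(\fl_{j,j+1}(U^\delta)\bigr)^\delta ,
\]
and define $\Phi_{i,j}$ by composition. It maps compact sets to compact sets and continua to continua, and $\Phi_{i,j}(U)\supseteq(\fl_{i,j}(U^\delta))^\delta$.

Given $\Lambda$ and $\alpha\in\{\kappa,d-\kappa\}$, let $\G_\alpha(z)$ be the class of
\begin{itemize}
\item compact sets $U\subseteq B_{7\Lambda}(z)$ with $\HH^\alpha_\infty(U)\ge e^{-2d\Lambda}$, in case (I);
\item continua $U\subseteq B_{7\Lambda}(z)$ with $\diam U\ge\Lambda$, in case (II).
\end{itemize}
We always assume that $\Lambda$ is large and that $\log(1/\delta)\le\Lambda^{8/5}$.

In case (I), a set $U\in\G_\alpha(z)$ has a compact piece of diameter at most $\frac12$ and content at least $c\Lambda^{-d}e^{-2d\Lambda}$. By Frostman's lemma and \eqref{eq:smooth},
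\begin{equation}\label{eq:init}
U^\delta\text{ carries a localized measure }\nu_0\text{ with }I_\alpha(\nu_0)\le e^{3d\Lambda}.
\end{equation}

\begin{lemma}\label{lem:glue}
There are a constant $C_2$ and integers $L=L(\Lambda)\le C_2\Lambda$ such that
\[
\PP\bigl(\Phi_{0,L}(U)\cap(S+\zeta)\ne\varnothing\bigr)\to1\qquad(\Lambda\to\infty),
\]
uniformly in $U\in\G_\kappa(0)$, $S\in\G_{d-\kappa}(0)$ and $\delta$.
\end{lemma}

\begin{proof}
We take $L=L_1+1+L_2$. We run $U$ forward by $\fl_{L_1}$, and $S$ backward by $\psi=\fl_{L_1+1,L}^{-1}$. By \eqref{eq:rev}, $\psi$ has the law of $\fl_{L_2}$. Conjugating the flow after time $L_1+1$ by the translation by $\zeta$ does not change its joint law with $\zeta$ and the earlier flow. So we may replace $\psi(S+\zeta)$ by $\psi(S)+\zeta$, and likewise for $S^\delta$. We shall condition on $\fl_{L_1}$, $\psi$ and the auxiliary randomness, and apply Lemma~\ref{lem:junction} to $\fl_{L_1,L_1+1}$.

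\emph{Case (I).} Let $z\in B_\Lambda$. Take $\nu_0$ on $U^\delta$ and $\tilde\nu_0$ on $S^\delta$ as in \eqref{eq:init}. Note that $I_{d-\sigma}(\tilde\nu_0)\le I_{d-\kappa}(\tilde\nu_0)$.

First apply Lemma~\ref{lem:steer} to $\tilde\nu_0$, with the kernel $r^{-(d-\sigma)}$ and $L_2=\ell\lceil C\Lambda\rceil$. For $C$ large this gives a localized measure $\tilde\nu$ on $\psi(S^\delta)$ with
\[
\E\bigl[e^{c\dist(z,\tilde\nu)}+I_{d-\sigma}(\tilde\nu)^\theta+(I_{d-\kappa}(\tilde\nu)/A)^\theta\bigr]\le C,
\]
where $A=e^{C'\Lambda}$ for a suitable constant $C'$.

Next apply the lemma to $\nu_0$, with the kernel $k(r)=\min\{r^{-\sigma},Ar^{-\kappa}\}$. Since $I_k(\nu_0)\le Ae^{3d\Lambda}$, a time $L_1=\ell\lceil C''\Lambda\rceil$ suffices to obtain a localized measure $\nu$ on $\fl_{L_1}(U^\delta)$ with
\[
\E\bigl[e^{c\dist(z,\nu)}+I_k(\nu)^\theta\bigr]\le C .
\]

The function $\tilde k(r)=r^{-d}/k(r)=\max\{r^{\sigma-d},A^{-1}r^{\kappa-d}\}$ is decreasing, and so is $k$. Hence $(r\vee r')^{-d}\le k(r)\tilde k(r')$, and
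\[
\mathcal E(\nu,\tilde\nu)\le I_k(\nu)\bigl(I_{d-\sigma}(\tilde\nu)+I_{d-\kappa}(\tilde\nu)/A\bigr).
\]
Given $\eta>0$, there is therefore $M=M(\eta)$ such that, with probability at least $1-\eta$, both measures are supported in $B_M(z)$ and $\mathcal E(\nu,\tilde\nu)\le M$. In this case call $z$ \emph{good}.

Fix $N$ points with mutual distances at least $R$. They lie in $B_\Lambda$ for $\Lambda$ large. With probability at least $1-2\eta$, at least half of them are good. By Lemma~\ref{lem:junction}, the probability of failure is at most $2\eta+2C_MM/N+\eta_M(R)$. This is less than $3\eta$ for suitable $N$ and $R$. The times $L_1,L_2$ do not depend on $\eta$.

\emph{Case (II).} Take $L_1=L_2=\lceil C\Lambda\rceil$ with $C$ large, and let $z\in B_\Lambda$ and $\eta>0$. By Lemma~\ref{lem:cont} there is $M=M(\eta)$ such that, with probability at least $1-\eta$, both $\fl_{L_1}(U)$ and $\psi(S)$ contain a continuum in $B_{M-1}(z)$ with diameter between $\frac14$ and $\frac12$. In this case call $z$ good.

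By Frostman's lemma and \eqref{eq:smooth}, the $\delta$-neighborhoods of these two continua carry localized measures that give mass at most $C\min\{r,r^2/\delta\}$ to balls of radius $r$. Summing over dyadic $r$ gives $\mathcal E\le C\log(1/\delta)\le C\Lambda^{8/5}$.

Choose $N\ge c\Lambda^{9/5}$ points in $B_\Lambda$ with mutual distances at least $R=\Lambda^{1/10}$. With probability at least $1-2\eta$, at least half of them are good. By Lemma~\ref{lem:junction}, the probability of failure is at most $2\eta+o(1)$. The two jumps of size $\delta$, at the times $L_1$ and $L_1+1$, are allowed by $\Phi$.
\end{proof}

We now fix the scales. Let $\ell=1$ in case (II). For $\eps>0$ put
\[
n=\ell\lceil T^{2/3}\rceil,\qquad\Lambda=\eps n,\qquad\tau=n-L(\Lambda)\ge(1-C_2\eps)n,\qquad\delta=e^{-2C_0T}.
\]
Then $\log(1/\delta)\le\Lambda^{8/5}$ for $T$ large.

\begin{lemma}\label{lem:cycle}
Let $\eps$ be small. For $T$ large, the following holds for all $z\in\R^d$, all $U\in\G_\kappa(z)$ and all $v$ with $|v|=K\tau$.
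\begin{enumerate}
\item[(a)] With probability at least $1-Ce^{-c\Lambda}$, the set $\Phi_{0,n}(U)$ contains a member of $\G_\kappa(z)$.
\item[(b)] With probability at least $1-\eps$, the set $\Phi_{0,n}(U)$ contains a member of $\G_\kappa(z+v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $z=0$.

(a) In case (I), apply Lemma~\ref{lem:steer} with the kernel $r^{-\kappa}$ to the measure in \eqref{eq:init}, for $n/\ell$ steps. For small $\eps$ the right-hand side of \eqref{eq:steer1} is bounded. So with probability $1-Ce^{-c\Lambda}$ the resulting measure is within distance $\Lambda$ of $0$ and has energy $I_\kappa\le e^\Lambda$. Its support then belongs to $\G_\kappa(0)$.

In case (II), Lemma~\ref{lem:cont} shows that, with probability $1-Ce^{-c\Lambda}$, the continuum $\fl_n(U)$ meets $B_\Lambda$ and has diameter at least $c_1n\ge2\Lambda$. It then contains a member of $\G_1(0)$.

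(b) We may realize $\fl_{L,n}$ as $x\mapsto\psi(x-\zeta)+\zeta$, where $\psi$ is a copy of $\fl_\tau$ independent of $\zeta$ and of the flow up to time $L$. Since $\Lambda\ge\eps\tau$, Proposition~\ref{prop:channel} shows that $\psi$ satisfies $\mathcal C(\kappa,\tau,\Lambda,v)$ with probability $1-o(1)$. We condition on such a $\psi$.

In case (I), let $B\subseteq\R^\kappa$ be the second of the two balls in the definition of the channel. For $u\in B$ put
\[
S_u:=\{x\in B_\Lambda:\psi(x)\in B_\Lambda(v),\ \pi'\psi(x)=u\}.
\]
The set $\pi S_u$ contains a $(d-\kappa)$-dimensional ball of radius $e^{-\Lambda}$, so $S_u\in\G_{d-\kappa}(0)$. By Lemma~\ref{lem:glue} and Fubini's theorem, with probability $1-o(1)$ the set $\Phi_{0,L}(U)$ meets $S_u+\zeta$ for at least half of the $u\in B$, measured by volume. Then the image under $\pi'$ of $\Phi_{0,n}(U)\cap B_{\Lambda+1}(v)$ has $\kappa$-dimensional volume at least $ce^{-\kappa\Lambda}$. So this set belongs to $\G_\kappa(v)$.

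In case (II), choose $x_0\in B_\Lambda$ with $\psi(x_0)\in B_\Lambda(v)$, and put $e=v/|v|$. The preimage under $\psi$ of the ray $\{\psi(x_0)+te:t\ge0\}$ is an unbounded curve starting at $x_0$. Let $S$ be its initial arc up to the first time it reaches $\partial B_\Lambda(x_0)$. Then $S\in\G_1(0)$.

By \eqref{eq:limit} we may assume that $\psi$ moves no point of $B_{2\Lambda}$ by more than $K\tau+\Lambda$. This forces $t\le4\Lambda$ on $S$, so $\psi(S)\subseteq B_{5\Lambda}(v)$. By Lemma~\ref{lem:glue}, the continuum $\Phi_{0,n}(U)$ meets $B_{5\Lambda+1}(v)$ with probability $1-o(1)$. By Lemma~\ref{lem:cont}(a), it has diameter at least $2\Lambda$ with probability $1-o(1)$. It then contains a member of $\G_1(v)$.
\end{proof}

We can now prove the lower bound.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Since $\Lip(K)$ is compact, it suffices to approximate one fixed $f\in\Lip(K)$ up to an error $C\eps$, where $C$ does not depend on $\eps$ or $f$. Put $t_0=\ell\lceil\eps T\rceil$, and consider the times $t_j=t_0+jn\le T$.

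\emph{The start.} Outside an event of probability $Ce^{-c\Lambda}$, on $\mathcal S$ the set $\Phi_{0,t_0}(\X)$ contains some $U_0\in\G_\kappa(0)$. In case (II) this follows from Lemma~\ref{lem:cont}(b) and the definition of $\mathcal S$.

In case (I), for each $\alpha\in(0,\kappa)$ the set $\X$ has a compact piece of diameter at most $\frac12$ with positive $\alpha$-dimensional content. By \eqref{eq:smooth}, $\X^\delta$ carries a localized $\nu_0$ with
\[
I_\kappa(\nu_0)\le C_{\X,\alpha}Te^{2C_0(\kappa-\alpha)T}.
\]
For $\alpha$ close enough to $\kappa$, the right-hand side of \eqref{eq:steer1} is bounded after $\lceil\eps T\rceil$ steps. We conclude as in Lemma~\ref{lem:cycle}(a).

\emph{Following $f$.} Put $z_0=0$, and suppose that $U_j\in\G_\kappa(z_j)$ has been constructed at time $t_j$. Let $v_j$ have length $K\tau$ and point from $z_j$ toward $Tf(t_{j+1}/T)$; if these points coincide, any direction will do. If $\Phi_{t_j,t_{j+1}}(U_j)$ contains a member of $\G_\kappa(z_j+v_j)$, call it $U_{j+1}$ and put $z_{j+1}=z_j+v_j$. Otherwise call the step a \emph{failure}, put $z_{j+1}=z_j$, and choose $U_{j+1}\subseteq\Phi_{t_j,t_{j+1}}(U_j)$ in $\G_\kappa(z_j)$.

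By Lemma~\ref{lem:cycle}(a) and the independence of the increments, the construction breaks down with probability at most $CTe^{-c\Lambda}$. By Lemma~\ref{lem:cycle}(b) and the Azuma--Hoeffding inequality, there are more than $2\eps T/n$ failures with probability at most $\exp(-cT/n)$. Both bounds are at most $\exp(-c'T^{1/3})$.

Let $D_j=|z_j-Tf(t_j/T)|$, so that $D_0\le Kt_0$. After a failure, $D_{j+1}\le D_j+Kn$. After any other step,
\[
D_{j+1}=\bigl||z_j-Tf(t_{j+1}/T)|-K\tau\bigr|\le\max\{D_j+K(n-\tau),K\tau\}.
\]
Since $n-\tau\le C_2\eps n$, outside the exceptional events
\[
\max_jD_j\le Kt_0+K\tau+KC_2\eps T+2K\eps T\le C\eps T .
\]

\emph{Removing the jumps.} Choose a point in the last set $U_j$ and go backward in time. This gives points $y_0\in\X$ and $y_{i+1}\in\Phi_{i,i+1}(\{y_i\})$ with $y_{t_j}\in U_j$ for all $j$. By \eqref{eq:xi}, outside an event of probability $Ce^{-T}$ we have $\sum_{i<T}\xi_i(\fl_i(x))\le C_0T$ for all $x\in\X$.

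Put $r_i=|y_i-\fl_i(y_0)|$. As long as $r_i\le\frac12$, we have $r_{i+1}\le e^{\xi_i(\fl_i(y_0))}(r_i+2\delta)$. By induction, $r_i\le2T\delta e^{C_0T}\le\frac12$ for all $i$.

So the time-scaled trajectory of $y_0$ is within $C\eps$ of $f$ at the times $t_j/T$, and these times are $C\eps$-dense in $[0,1]$. By Theorem~\ref{thm:upper}, outside an event of probability $e^{-cT}$ this trajectory is also within $\eps$ of a $K$-Lipschitz function. It is then within $C\eps$ of $f$ on all of $[0,1]$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:plane}}\label{sec:end}

Let $T$ be real and $m=\lceil T\rceil$. The map $g\mapsto\frac mTg(\frac Tm\,\cdot)$ sends $F_m(\X)$ onto $F_T(\X)$ and $\Lip(K)$ onto itself. Therefore
\begin{equation}\label{eq:real}
d_H(F_T(\X),\Lip(K))\le\frac mT\,d_H(F_m(\X),\Lip(K)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The probability estimate follows from Theorem~\ref{thm:upper}, case (I) of Theorem~\ref{thm:lower}, and \eqref{eq:real}. Almost sure convergence follows from the Borel--Cantelli lemma and \eqref{eq:real}.
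\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
In the same way, case (II) shows that a continuum $U$ of diameter at least $2$ satisfies \eqref{eq:concl} almost surely on $\mathcal S(U)$.

For $w\ge2$ let $\vartheta_w$ be the first time at which $\diam\fl_t(\X)\ge w$. A finite initial time interval does not affect \eqref{eq:concl}. By the strong Markov property and Lemma~\ref{lem:cont}(a), the conditional probability of \eqref{eq:concl} given $\vartheta_w<\infty$ is at least $1-e^{-c_1w}$. By Lemma~\ref{lem:two}(b), $\PP(\vartheta_w<\infty)>0$, so \eqref{eq:concl} has positive probability. Letting $w\to\infty$, we also see that \eqref{eq:concl} holds almost surely on $\bigcap_w\{\vartheta_w<\infty\}$.

Suppose that $\limsup_t\diam\fl_t(\X)>r>0$. Then there are infinitely many stopping times, at least $1$ apart, at which the set contains two points at distance $r$. By Lemma~\ref{lem:two}(b), each time these points are at distance at least $w$ one time unit later with a conditional probability that is bounded below. By the conditional Borel--Cantelli lemma, $\vartheta_w<\infty$ almost surely on this event, for every $w$.

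Hence almost surely either \eqref{eq:concl} holds or $\diam\fl_t(\X)\to0$. In the second case all trajectories stay within a bounded distance of one Brownian path, so $F_T(\X)\to\{0\}$. For $\mu_1\ge0$ this case has probability zero, because $\PP(Z_t\to0)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:ex}}\label{sec:ex}

The given tensor equals $\frac1{d-1}(\partial_i\partial_j-\delta_{ij}\Delta)e^{-|x|^2/2}$. So it is positive definite and divergence free. We have
\[
B_L(r)=e^{-r^2/2}\ge B_N(r),\qquad\beta_L=1,\qquad\beta_N=\frac{d+1}{d-1},\qquad\mu_1=\frac d2 .
\]

\emph{The speed of a cube.} This is a bound of the type given in \cite{Sch}. For $p>m$, Sobolev's inequality on the $m$-dimensional cube $\X$ gives $\sup_\X|F|^p\le C\int_\X(|F|^p+|\nabla F|^p)$. Apply it to $F=\exp(\frac\lambda p\langle e,\fl_n\rangle)$, where $e$ is a unit vector and $\lambda>0$. By \eqref{eq:der},
\[
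\E\sup_{x\in\X}e^{\lambda\langle e,\fl_n(x)\rangle}\le C\exp\Bigl(\frac n2\bigl(\lambda^2+p(d+p)\bigr)\Bigr).
\]
Take $\lambda=\sqrt{p(d+p)}$. The Borel--Cantelli lemma gives $\limsup_nn^{-1}\sup_\X\langle e,\fl_n\rangle\le\lambda$ almost surely. Now use a finite net of directions $e$ with arbitrarily small mesh, and let $p\downarrow m$.

\emph{The lower bound on $K$.} We use the $L^2$ method for directed polymers \cite{Bol}; compare the second moment argument for volumes in \cite{DS}. Put $\lambda=(d-2)/\sqrt8$ and
\[
Y_t=\int_{B_1}\exp\bigl(\lambda\langle e_1,\fl_t(x)-x\rangle-\lambda^2t/2\bigr)\dd x .
\]
The martingale $\fl_t(x)+\fl_t(x')$ has zero covariation with $Z_t$. By Girsanov's theorem,
\[
\E Y_t^2=\int_{B_1}\int_{B_1}P_t1(x-x')\,\dd x\,\dd x',\qquad
P_tu(z):=\E_z\bigl[u(Z_t)e^{\lambda^2\int_0^tb_{11}(Z_r)\dd r}\bigr].
\]
By incompressibility, the generator of $P_t$ is $\operatorname{div}((\id-b)\nabla\,\cdot)+\lambda^2b_{11}$.

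Let $a(z)=1-e^{-|z|^2/2}$. Then $\id-b\ge a\id$, and $a/|z|^2\ge\frac12e^{-|z|^2/2}\ge\frac12b_{11}$. Also $\operatorname{div}(az/|z|^2)\ge(d-2)a/|z|^2$. Integration by parts and the Cauchy--Schwarz inequality give the Hardy inequality
\[
\int\langle(\id-b)\nabla u,\nabla u\rangle\ge\int a|\nabla u|^2\ge\frac{(d-2)^2}4\int\frac a{|z|^2}u^2\ge\lambda^2\int b_{11}u^2 .
\]
For $u_0\in C_c^\infty$ the function $P_tu_0$ is smooth and rapidly decreasing, so $\frac{\dd}{\dd t}\|P_tu_0\|_2^2\le0$. Thus $P_t$ is a contraction of $L^2(\R^d)$.

Write $1=1_{B_{Rt}}+1_{B_{Rt}^c}$. Since $Z$ is a martingale whose bracket grows at a bounded rate, for $R$ large and $t\ge1$ we get
\[
\E Y_t^2\le C\|1_{B_{Rt}}\|_2+Ce^{\lambda^2t}\sup_{|z|\le2}\PP_z(|Z_t|>Rt)\le Ct^{d/2}.
\]
Let $Y_t'$ be the part of $Y_t$ that comes from the points $x$ with $\langle e_1,\fl_t(x)-x\rangle>(\lambda-\eps)t$. The mean of $Y_t'$ tends to the volume of $B_1$. Hence, for $t$ large,
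\[
\PP(Y_t'>0)\ge\frac{(\E Y_t')^2}{\E Y_t^2}\ge ct^{-d/2}.
\]
By \eqref{eq:limit}, $K\ge\lambda-\eps$ for every $\eps>0$.

Finally, \eqref{eq:concl} fails almost surely if $8m(d+m)<(d-2)^2$. This inequality holds for $m=1$ and $d\ge13$, and for $m\le d/10$ and $d\ge33$. \qed

\appendix
\section{Estimates on the two-point motion}

\begin{lemma}\label{lem:two}
Let $Z$ be the difference process, started at $z\ne0$.
\begin{enumerate}
\item[(a)] $\E|Z_t|^{-\alpha}\le e^{Ct}|z|^{-\alpha}$ for $0<\alpha\le d$.
\item[(b)] For $t,r,R>0$, the probability $\PP(\langle e,Z_t\rangle>R)$ is bounded away from $0$, uniformly in $|e|=1$ and $r\le|z|\le R$.
\item[(c)] $Z_1$ has a density $p(z,w)$ with
\[
p(z,w)\le C\bigl((|z|\vee|w|)\wedge1\bigr)^{-d}.
\]
If $g$ is the density of $N(0,2\id)$, then $\sup_{|w|\ge2}|p(z,w)-g(w-z)|\to0$ as $|z|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $a=\id-b$ satisfies
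\[
c(|w|\wedge1)^2\id\le a(w)\le C(|w|\wedge1)^2\id,\qquad|Da(w)|\le C(|w|\wedge1),
\]
and its higher derivatives are bounded. Part (a) follows from It\^o's formula, since the generator applied to $|w|^{-\alpha}$ is at most $C|w|^{-\alpha}$.

The diffusion is nondegenerate on the connected set $\R^d\setminus\{0\}$. So the probability in (b) is positive by the support theorem for diffusions. It is lower semicontinuous in $(e,z)$, and compactness gives (b).

For (c), the density of $Z_t$ is smooth on $\R^d\setminus\{0\}$ and solves the forward equation. Put $r=|w|\wedge1$, and rescale space in $B_{r/2}(w)$ by the factor $r$. The rescaled equation is uniformly parabolic, and all derivatives of its coefficients are bounded independently of $w$. The interior estimates for such equations \cite{Lie} bound a solution and its gradient by its $L^1$ norm on a parabolic cylinder. This gives
\[
r^dp(z,w)+r^{d+1}|\nabla_wp(z,w)|\le C\sup_{1/2\le t\le1}\PP\bigl(Z_t\in B_{r/2}(w)\bigr).
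\]
The probability on the right is at most $1$. For $|w|\le1$ it is also at most $C|w|^d|z|^{-d}$, by (a). This proves the bound on $p$.

As $|z|\to\infty$, the bracket of $Z$ on $[0,1]$ converges in probability to $2t\id$, since $b\to0$. So $Z_1-z$ converges in law to $N(0,2\id)$. The gradient of $p$ is bounded on $|w|\ge1$, which turns this into the asserted uniform convergence.
\end{proof}

\section{A covering estimate}

For $m\in\N$, an \emph{$m$-cube} is a translate of $[0,m]^d$ by a vector in $m\mathbf Z^d$. Let $N_m$ be the number of $m$-cubes that meet $\fl_m([0,m]^d)$. Put $\xi^*=\sup_{x\in[0,1]^d}\xi_0(x)$.

\begin{lemma}\label{lem:cover}
\begin{enumerate}
\item[(a)] $\E e^{p\xi^*}<\infty$ for all $p$.
\item[(b)] Let $Y\ge0$ be a function of the flow on $[0,m]$. Let $Y_{j,q}$ be its translate to the time interval $[jm,(j+1)m]$ and the $m$-cube $q$. If $q_j(x)$ is an $m$-cube containing $\fl_{jm}(x)$, with $q_0(x)=[0,m]^d$, then
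\[
\E\sup_{x\in[0,m]^d}\prod_{j<n}Y_{j,q_j(x)}\le\bigl(\E[N_mY]\bigr)^n .
\]
\item[(c)] Estimate \eqref{eq:xi} holds, and $\sup_m\E N_m^2<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The suprema over $t\le1$ of the spatial derivatives of $\fl_t(y)$ and of $D\fl_t(y)^{-1}$ have moments of all orders, uniformly in $y$ \cite[Section 4.6]{Kun}. So does $\sup_{t\le1}\exp(\lambda\langle e,\fl_t(y)-y\rangle)$, for every $\lambda$ and $e$. Sobolev's inequality $\sup_B|F|^p\le C\int_B(|F|^p+|DF|^p)$, for $p>d$ and a ball $B$, extends these moment bounds to suprema over $y\in B$.

(b) Bound the supremum by the sum of $\prod_{j<n}Y_{j,q_j}$ over all sequences of $m$-cubes $q_0=[0,m]^d,q_1,\dots,q_n$ such that $q_{j+1}$ meets $\fl_{jm,(j+1)m}(q_j)$ for each $j$. Condition successively on the past. By independence and stationarity, each step contributes the factor $\E[N_mY]$.

(c) We have $N_1\le C(1+\xi^*)^d$. So (a) and (b), with $m=1$ and $Y=e^{\xi^*}$, give \eqref{eq:xi} by Markov's inequality. By \eqref{eq:xi}, some point of $[0,m]^d$ moves farther than $(C_0+u)m$ up to time $m$ with probability at most $m^de^{-m-um}\le Ce^{-u}$. Otherwise $N_m\le C(1+u)^d$. This bounds $\E N_m^2$ uniformly in $m$.
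\end{proof}

\end{document}
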